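# The inner rank from matrix semicirculars: exact regularity at zero, the optimal threshold, and a subquadratic iteration count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Mai and Speicher decide whether an $N\times N$ linear matrix in noncommuting variables is full by evaluating the Cauchy transform of a matrix semicircular element near zero. Their bound on the number of iterations is exponential. We determine the exact regularity exponent at zero for every matrix semicircular element, full or not. For integer coefficients we find, up to an absolute constant in the accuracy, the largest spectral parameter at which the inner rank can always be read off. We then compute the inner rank with $\tilde O(N^{3/2})$ matrix operations, compared with $\tilde O(N^2)$ for operator scaling.

## 1. Introduction

Let $a_1,\dots,a_n$ be Hermitian $N\times N$ matrices, not all zero, and let $r$ be the inner rank of $\sum a_ix_i$. Let $s_1,\dots,s_n$ be free standard semicircular elements in a tracial $W^*$-probability space $(\mathcal M,\tau)$, and let $\mu$ be the distribution of $S=\sum a_i\otimes s_i$. Put $\eta(V)=\sum a_iVa_i$, and fix $\kappa\ge\max(1,\|\eta(1)\|)$. For $y>0$ define
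$$\theta(y)=\int\frac{y^2}{y^2+t^2}\,d\mu(t),\qquad u(y)=N\bigl(\theta(y)-\mu(\{0\})\bigr).$$
By [MSY], $N\mu(\{0\})=N-r$, so
$$N\theta(y)=N-r+u(y).$$

### Previous results

**Regularity.** Hoffmann, Mai and Speicher [HMS], building on [SS], show that $\mu(0<|t|\le\rho)\le c\rho^\beta$ for small $\rho$ and some $c,\beta>0$. They leave the control of $c$ and $\beta$ open. The exponent is known in these cases:

- Krüger and Renfrew [KR] found it for variance profiles without an atom.
- Kargin [K1] characterized the full pencils whose density is bounded at zero.
- Kargin [K2] found the exponent for full pencils in two variables, with explicit leading constants for the canonical forms.

**Threshold.** For *full* integer pencils, [HMS] prove that $u(y_0)\le1/2$ at
$$y_0=(4e\kappa)^{1/2-2N}(4eN)^{-1/2}.$$
They leave open whether one evaluation of $\theta$ certifies the rank in general.

**Algorithms.** A *matrix operation* will mean an application of $\eta$, or a sum, scalar multiple, adjoint, product or inverse of $N\times N$ matrices. The bound in [HMS] on the number of such operations is exponential in $N$. Operator scaling [GGOW] decides fullness with $\tilde O(N^2\log2\kappa)$ of them. Here $\tilde O$ hides powers of $\log(N\log4\kappa)$.

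Other polynomial algorithms are given in [IQS, HH, DSW], and the problem is in NC [CGGRT]. I know of no earlier deterministic algorithm with a subquadratic number of matrix operations.

### New results

For a subspace $U$ put $a(U)=\sum_i a_iU$. Call $U$ *tight* if it maximizes the *defect* $\dim U-\dim a(U)$. The defect is supermodular, so sums and intersections of tight subspaces are tight. Let $U_-$ and $U_+$ be the smallest and largest tight subspaces.

Set $U_0=U_-$. While $U_j\ne U_+$, let $U_{j+1}$ be the sum of all tight subspaces that are minimal among those strictly containing $U_j$. The index $\ell$ with $U_\ell=U_+$ is the *Loewy length* of the pencil. It satisfies $0\le\ell\le r$. For a pencil $x_1+Tx_2$, it is the size of the largest Jordan block of $T$.

**Theorem A (exact exponent).** For every Hermitian pencil there is $c>0$ such that
$$u(y)\sim c\,y^{2/(\ell+1)}\qquad(y\downarrow0).$$
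If $\ell=0$, then $\mu$ vanishes on a punctured neighbourhood of $0$. If $\ell\ge1$, then on such a neighbourhood $\mu$ has a density
$$f(x)\sim\frac{c}{\pi N}\,\sin\Bigl(\frac{\pi}{\ell+1}\Bigr)\,|x|^{-(\ell-1)/(\ell+1)}\qquad(x\to0).$$

There is no restriction on the rank or on the number of variables. The constant $c$ is not computed here.

**Theorem B (optimal threshold).** Suppose the $a_i$ have integer entries, and let $0<\varepsilon\le1$. Then
$$y^2\le\kappa^{1-r}(\varepsilon/10)^{r+1}\quad\Longrightarrow\quad u(y)\le\varepsilon .$$
Conversely, let $2\le r\le N$ and $\kappa=M^2+1$, with $M$ a positive integer. There is a symmetric integer pencil of rank $r$ with $\|\eta(1)\|=\kappa$ for which
$$u(y)\le\varepsilon\le\tfrac12\quad\Longrightarrow\quad y^2\le\kappa^{1-r}(4\varepsilon)^{r+1}.$$

For full pencils our threshold is roughly the fourth root of $y_0$. Since $\mu(0<|t|\le\rho)\le2u(\rho)/N$, the regularity parameters of [HMS] can be taken to be
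$$\beta=\frac2{r+1},\qquad c=\frac{20\kappa}N,\qquad\text{for }\rho^2\le\kappa^{1-r}10^{-r-1}.$$

**Theorem C (algorithm).** Let $0<y,\varepsilon\le1$, $\Lambda=\log(10\kappa/y^2)$ and $\lambda=\log(2N\Lambda/\varepsilon)$. A deterministic algorithm computes $\theta(y)$ to within $\varepsilon$ using
$$O\bigl(\Lambda\,\varepsilon^{-1/2}\lambda^3\bigr)$$
matrix operations. It suffices to keep $O(\Lambda+\lambda^2)$ bits of each entry after each operation.

For integer coefficients, the inner rank is computed exactly with
$$\tilde O\bigl(N^{3/2}\log2\kappa\bigr)$$
matrix operations, on entries of $O(N\log2\kappa)$ bits.

As in [HMS], the rank of a non-Hermitian pencil is half the rank of its Hermitization, so the rank algorithm covers all integer pencils.

## 2. Tools

In Sections 2–4, a *pencil* is any tuple $a=(a_i)$ of complex $p\times q$ matrices. It is *full* if $p=q=r$. Write $S_a=\sum a_i\otimes s_i$ and $\|a\|^2=\sum\|a_i\|_2^2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

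For a rectangular matrix $T$ over $\mathcal M$, let $\nu_T$ be the distribution of $|T|$ under $\operatorname{Tr}\otimes\tau$. Put
$$r_T=\nu_T((0,\infty)),\qquad u_T(y)=\int_{t>0}\frac{y^2}{y^2+t^2}\,d\nu_T(t).$$
For $T=S_a$ we write $\nu_a$ and $u_a$. In the Hermitian case $u_a=u$. The symbol $\asymp$ means that the ratio is bounded above and below by positive constants for $0<y\le1$.

We use the following known results.

**(F1)** $r_{S_a}=r$ [MSY].

**(F2)** The maximal defect is $q-r$ [FR]. The number $r$ is the rank over the free skew field [C], so $a$ has a full $r\times r$ submatrix. If $a$ is full, there are complex matrices $Z_i$ such that $a(Z)=\sum a_i\otimes Z_i$ is invertible (see [GGOW]).

**(F3)** If a full pencil has no nonzero proper tight subspace, then $b=gah$ is *doubly stochastic* for some invertible $g,h$. This means $\sum b_ib_i^*=\sum b_i^*b_i=1$ [G, Theorem 4.7].

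**(F4)** For a Hermitian pencil and a matrix $B$ with $\operatorname{Re}B>0$, the matrix $G(B)=(\mathrm{id}\otimes\tau)[(B+iS)^{-1}]$ is the unique solution of
$$V^{-1}=B+\eta(V),\qquad\operatorname{Re}V>0.$$
It is the limit of the iteration $V\mapsto(B+\eta(V))^{-1}$ started at $1$ [HRS]. In particular $G(B)>0$ if $B>0$. Also $N\theta(y)=y\operatorname{Tr}G(y)$.

**(F5)** A full $m\times m$ integer pencil satisfies $\int\log t^2\,d\nu_a\ge-m$ [MS, Corollary 1.4].

**(F6)** The Cauchy transform of $\mu$ is algebraic ([SS]; see also [K2]).

Apply (F4) to the matrices $\begin{pmatrix}0&a_i\\a_i^*&0\end{pmatrix}$ with $B=y$. The iteration preserves block diagonal matrices. So every pencil has positive definite matrices $X=X_y$ and $Y=Y_y$, smooth in $y$, with
$$X^{-1}=y+\sum a_iYa_i^*,\qquad Y^{-1}=y+\sum a_i^*Xa_i,\qquad y\operatorname{Tr}Y=q-r+u_a(y).\tag{1}$$

**Lemma 1.** Let $T'=PTQ$, where $P,T,Q$ are matrices over $\mathcal M$ and $\|P\|\|Q\|\le C$ with $C\ge1$. If $r_{T'}=r_T$, then $u_T\le C^2u_{T'}$. In particular, $u_T\asymp u_{T'}$ if $P$ and $Q$ have bounded inverses.

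*Proof.* We have
$$r_T-u_T(y)=(\operatorname{Tr}\otimes\tau)\bigl[T^*T(y^2+T^*T)^{-1}\bigr].$$
This is monotone in $T^*T$ and unchanged under $T\mapsto T^*$. So it does not increase when $T$ is multiplied on either side by a contraction. Thus $u_T(y)\le u_{T'/C}(y)=u_{T'}(Cy)\le C^2u_{T'}(y)$. ∎

For the rest of this section, $a$ is full of size $m$, and $u=u_a(y)$. Then $y\operatorname{Tr}X=y\operatorname{Tr}Y=u$. For any factorizations $X=g^*g$ and $Y=hh^*$, the pencil $b=gah$ satisfies
$$\sum b_ib_i^*=1-ygg^*,\qquad\sum b_i^*b_i=1-yh^*h,\qquad\|b\|^2=m-u.\tag{2}$$

For $y\ge0$, define $L(y)=\int\log(y^2+t^2)\,d\nu_a$. For $X',Y'>0$, define
$$J^a_y(X',Y')=y\operatorname{Tr}(X'+Y')+\sum\operatorname{Tr}(X'a_iY'a_i^*)-\log\det(X'Y')-2m.$$
The next variational principle is standard; compare [AEK] and the Dyson action in [K3].

**Lemma 2.** For $y>0$,
$$L(y)=\min J_y^a=u-m-\log\det(XY).\tag{3}$$
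Moreover $L(0)=\inf J_0^a$.

*Proof.* By (1), $(X,Y)$ is a critical point of $J_y^a$. Given $(X',Y')$, choose the factors $g,h$ so that $X'=g^*e^Hg$ and $Y'=he^Kh^*$, with $H,K$ real diagonal. The function
$$t\mapsto J_y^a(g^*e^{tH}g,\,he^{tK}h^*)$$
is an affine function plus a nonnegative combination of exponentials. It is convex and critical at $0$, so $(X,Y)$ is a minimizer. By (2), the minimum is the right side of (3).

The $y$-derivative of the minimum is $\operatorname{Tr}(X+Y)=2u/y=L'(y)$. As $y\to\infty$ we have $yX,yY\to1$, so both the minimum and $L$ equal $2m\log y+o(1)$. This proves (3). Taking the infimum over $y>0$ gives the last claim. ∎

**Lemma 3.** Let $b$ be an $m\times m$ pencil with $\sum b_ib_i^*\le1$, $\sum b_i^*b_i\le1$ and $\|b\|^2=m-v$, where $0\le v<1$. Then $\inf J_0^b\ge m\log(1-v)-m$.

*Proof.* Given $X',Y'>0$, write the $b_i$ in orthonormal eigenbases of $X'$ and $Y'$. Call the eigenvalues $\xi_j$ and $\zeta_k$. The matrix $P_{jk}=\sum_i|(b_i)_{jk}|^2$ has row and column sums at most $1$, and total sum $m-v$.

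Border $P$ with its row deficits, its column deficits, and the corner entry $1-v$. The result is a doubly stochastic matrix of size $m+1$. In a Birkhoff decomposition of it, the permutations fixing $m+1$ have total weight $1-v$. Applying AM–GM to each of them gives
$$\sum P_{jk}\xi_j\zeta_k\ge(1-v)mw,\qquad w=\det(X'Y')^{1/m}.$$
Hence $J_0^b(X',Y')\ge m\bigl((1-v)w-\log w-2\bigr)\ge m\log(1-v)-m$. ∎

Put
$$\Psi(y)=L(y)-L(0)=\int\log(1+y^2/t^2)\,d\nu_a,\qquad\psi(v)=v-m\log(1-v).$$

**Lemma 4.** If $u(y)<1$, then $\Psi(y)\le\psi(u(y))$.

*Proof.* With $b$ as in (2),
$$J_0^a(g^*X'g,\,hY'h^*)=J_0^b(X',Y')-\log\det(XY).$$
Lemmas 2 and 3 give $L(0)\ge m\log(1-u)-m-\log\det(XY)$. Subtract this from (3). ∎

In particular, $\Psi$ is finite. Directly from its definition,
$$y\Psi'(y)=2u(y),\qquad u(y)\le\Psi(y).\tag{4}$$

## 3. Proof of Theorem B

### The upper bound

Choose a full $r\times r$ submatrix, using (F2). By (F1) and Lemma 1 with $C=1$, passing to this submatrix can only increase $u$. Its squared norm is at most the sum of $r$ diagonal entries of $\eta(1)$.

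It therefore suffices to treat a full integer pencil of size $m=r$ with $\int t^2d\nu_a=\|a\|^2\le m\kappa$.

By (4), Lemma 4 is a differential inequality, which we now integrate. The function $\psi$ is an increasing diffeomorphism from $(0,1)$ onto $(0,\infty)$. Put $v(y)=\psi^{-1}(\Psi(y))$. Then $v(y)\le u(y)$: this is Lemma 4 if $u(y)<1$, and is trivial otherwise.

Let $\chi(v)=v^{m+1}(1-v)^{-m}$. Since $(\log\chi)'(v)=\psi'(v)/v$,
$$\frac d{dy}\log\chi(v(y))=\frac{\Psi'(y)}{v(y)}=\frac{2u(y)}{y\,v(y)}\ge\frac2y.$$
So $\chi(v(y))/y^2$ is nondecreasing.

We also have
$$\chi(v)\le e^{\psi(v)},\qquad\psi(v)\le(m+1)\chi(v)^{1/(m+1)}.$$
The second inequality follows from $v\le-\log(1-v)\le v(1-v)^{-1/2}$. Consequently, for $y\le y_1$,
$$\Psi(y)\le(m+1)(\Gamma y^2)^{1/(m+1)},\qquad\Gamma=e^{\Psi(y_1)}/y_1^2.\tag{5}$$

Take $y_1^2=\kappa/m$. Jensen's inequality gives $e^{L(y_1)}\le(y_1^2+\kappa)^m\le e\kappa^m$. By (F5), $e^{-L(0)}\le e^m$. Thus
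$$\Gamma\le e^{m+1}m\,\kappa^{m-1}.$$

Now suppose $y^2\le\kappa^{1-m}(\varepsilon/10)^{m+1}$, and put $y'=e^{(m+1)/2}y$. Then $y'^2\le(e/10)^{m+1}\le1/m\le y_1^2$. Since $u$ is increasing, (4) gives
$$\Psi(y')\ge\int_y^{y'}\frac{2u(t)}t\,dt\ge(m+1)u(y).$$
Applying (5) at $y'$, we obtain
$$u(y)\le e^2m^{1/(m+1)}(\kappa^{m-1}y^2)^{1/(m+1)}\le\varepsilon,$$
because $e^2m^{1/(m+1)}\le e^2\,4^{1/5}<10$ for all positive integers $m$.

### Sharpness

By padding with zeros we may assume $r=N$. Let $\Sigma$ have ones on the superdiagonal and zeros elsewhere, and let $\Pi$ be the reversal permutation matrix. The pencil $(\Pi,M\Pi\Sigma)$ is symmetric and full, with $\|\eta(1)\|=M^2+1$. It has the same function $u$ as $(1,M\Sigma)$.

For the latter pencil the iteration preserves diagonal matrices, so $X$ and $Y$ are diagonal. Put $\alpha_j=X_jY_j$ and $\beta_j=M^2X_jY_{j+1}$, with $\beta_0=\beta_N=0$. Equation (1) reads
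$$1-\alpha_j=yX_j+\beta_j=yY_j+\beta_{j-1}.$$
By induction, this quantity is at most $\sum_{i\le j}yY_i\le u$. So $\beta_j\le u$ and $\alpha_j\ge1-u$. If $u\le1/2$, then
$$u^{N+1}\ge(yY_1)(yX_N)\prod_{j=1}^{N-1}\beta_j=y^2M^{2(N-1)}\prod_{j=1}^N\alpha_j\ge y^2(\kappa/2)^{N-1}2^{-N}.$$
This proves the converse. ∎

## 4. Proof of Theorem A

We first prove that every nonzero pencil satisfies
$$u_a(y)\asymp y^{2/(\ell+1)}.\tag{6}$$
Throughout, $0<y\le1$, and constants may depend on the pencil. We use the trivial bound $u_a(y)\ge u_a(1)y^2$.

### 4.1 Reduction to full pencils

**Lemma 5.** If $\dim a(W)>\dim W$ for every nonzero subspace $W\subseteq\mathbb C^q$, then $S_a$ is bounded below.

*Proof.* Let $\hat a$ be the pencil with coefficients $a_i\otimes e_{jk}$, where $e_{jk}$ runs over the $q\times(q+1)$ matrix units. For a nonzero subspace $\hat W\subseteq\mathbb C^q\otimes\mathbb C^{q+1}$, let $W$ be the smallest subspace with $\hat W\subseteq W\otimes\mathbb C^{q+1}$. Then $\hat a(\hat W)=a(W)\otimes\mathbb C^q$, so
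$$\dim\hat a(\hat W)\ge q(\dim W+1)\ge(q+1)\dim W\ge\dim\hat W.$$
By (F2), the rank of $\hat a$ equals its number of columns.

The solution of (1) for $\hat a$ has the form $(X\otimes1,Y\otimes1)$, since the iteration preserves this form. By the trace formula in (1), $yY\to0$ as $y\to0$. For $b=X^{1/2}aY^{1/2}$, equation (1) gives
$$(q+1)\sum b_ib_i^*\le1,\qquad q\sum b_i^*b_i=1-yY.$$

Realize $s_i=l_i+l_i^*$ on the full Fock space, where $l_i^*l_j=\delta_{ij}$. The operator $\sum b_i\otimes l_i$ is bounded below by $((1-\|yY\|)/q)^{1/2}$. The operator $\sum b_i\otimes l_i^*$ has norm at most $(q+1)^{-1/2}$. For small $y$ the first number is larger. Hence $S_b$ is bounded below, and so is $S_a$. ∎

Choose bases adapted to $U_-\subseteq U_+$ and to $a(U_-)\subseteq a(U_+)$. The pencil becomes block upper triangular, with diagonal blocks
$$a^-:U_-\to a(U_-),\qquad a^0:U_+/U_-\to a(U_+)/a(U_-),\qquad a^+:\mathbb C^q/U_+\to\mathbb C^p/a(U_+).$$
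Some of these spaces may be zero. The pencil $a^0$ is full, and its tight subspaces are the $U/U_-$ with $U$ tight for $a$. So it has Loewy length $\ell$.

Every subspace strictly containing $U_+$ has smaller defect than $U_+$. Thus Lemma 5 applies to $a^+$, and $S_{a^+}$ has a bounded left inverse.

Lemma 5 also applies to $(a^-)^*$. Indeed, let $0\ne W\subseteq a(U_-)$, and let $U$ be the orthogonal complement of $(a^-)^*(W)$ in $U_-$. Then $a(U)\perp W$. So $U\ne U_-$, and $U$ has smaller defect than $U_-$. This gives
$$\dim(a^-)^*(W)=\dim U_--\dim U>\dim a(U_-)-\dim a(U)\ge\dim W.$$
Hence $S_{a^-}$ has a bounded right inverse.

Block column operations using this right inverse clear the off-diagonal blocks in the first row of $S_a$. A block row operation using the left inverse of $S_{a^+}$ clears the remaining one. By Lemma 1,
$$u_a\asymp u_{a^-}+u_{a^0}+u_{a^+},\qquad u_{a^\pm}=O(y^2).$$

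If $\ell=0$, then $a^0$ is absent. In that case (6) follows, and $S_a$ has closed range, which gives the asserted spectral gap. If $\ell\ge1$, it remains to prove (6) for $a^0$.

### 4.2 A normal form

Let $a$ be full of size $m$, so that $0=U_0\subset\dots\subset U_\ell=\mathbb C^m$. Consider the induced full pencil
$$U_j/U_{j-1}\to a(U_j)/a(U_{j-1}).$$
Its domain is a sum of minimal nonzero tight subspaces, hence a direct sum of some of them. Their images span the target, and their dimensions add up to that of the target. So the images also form a direct sum. By (F3), each summand can be scaled to be doubly stochastic.

Replacing $a$ by $gah$ preserves $\ell$, and by Lemma 1 it changes $u_a$ only by bounded factors. We may therefore assume the following:

- $U_j=a(U_j)$ is the span of the first $j$ coordinate blocks.
- $a=a'+a''$, where $a'$ is block diagonal and doubly stochastic, and $a''$ is strictly block upper triangular.

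For any block upper triangular matrix, a prime will denote its block diagonal part.

### 4.3 The upper bound in (6)

By Cholesky factorization, every pair of positive definite matrices has the form $(g^*g,hh^*)$ with $g,h$ upper triangular. We have $\|gah\|^2\ge\|g'a'h'\|^2$, $\det g=\det g'$ and $\det h=\det h'$. Lemma 2, and Lemma 3 with $v=0$, now give
$$L(0)=\inf J_0^a\ge\inf J_0^{a'}\ge-m.$$

Let $t=y^{2/(\ell+1)}$. Evaluate $J_y^a$ at the pair of block scalar matrices whose $j$-th blocks are $t^{(\ell+1)/2-j}$ and $t^{j-(\ell+1)/2}$. The $(j,k)$ block of $a$ receives the weight $t^{k-j}$, and the determinant term vanishes. Hence
$$L(y)\le2m\,y\,t^{-(\ell-1)/2}+m+t\|a''\|^2-2m=-m+(2m+\|a''\|^2)\,t.$$
By (4), $u\le\Psi\le(2m+\|a''\|^2)\,y^{2/(\ell+1)}$.

### 4.4 The lower bound in (6)

**An algebra attached to the pencil.** We turn tight subspaces into submodules by inverting a blow-up, a device familiar from Schofield's universal localization of quivers.

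Fix $D\times D$ matrices $Z_i$ with $a(Z)$ invertible, by (F2). For any $m\times m$ pencil $b$ with $b(Z)$ invertible, write
$$b(Z)^{-1}=\sum_{j,k}R_{jk}(b)\otimes e_{jk},\qquad T_{ijk}(b)=R_{jk}(b)\,b_i.$$
For invertible $g,h$ we have $T_{ijk}(gbh)=h^{-1}T_{ijk}(b)h$.

Let $\mathcal A$ be the unital algebra generated by the $T_{ijk}(a)$. Its invariant subspaces are exactly the tight subspaces:

- If $U$ is tight, then $a(Z)$ maps $U\otimes\mathbb C^D$ onto $a(U)\otimes\mathbb C^D$. So $R_{jk}(a)\,a(U)\subseteq U$ for all $j,k$.
- If these inclusions hold, then $a(Z)^{-1}$ maps $a(U)\otimes\mathbb C^D$ into $U\otimes\mathbb C^D$. So $\dim a(U)\le\dim U$, and $U$ is tight.

Thus $(U_j)$ is the socle series of the $\mathcal A$-module $\mathbb C^m$. If $\mathfrak J$ is the Jacobson radical of $\mathcal A$, it follows that $U_j=\{\xi:\mathfrak J^j\xi=0\}$. Every element of $\mathfrak J$ is therefore strictly block upper triangular.

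Since $U_{\ell-1}\ne\mathbb C^m$, there are $\rho_1,\dots,\rho_{\ell-1}\in\mathfrak J$ with
$$\rho=\rho_1\cdots\rho_{\ell-1}\ne0.$$
For $\ell=1$, take $\rho=1$. Write $\rho_k=f_k(a)$, where $f_k(b)$ is a fixed noncommutative polynomial in the matrices $T_{\bullet}(b)$.

**The scaled pencil is nearly block diagonal.** In (2), choose $g,h$ upper triangular. Write $b=gah=b'+b''$. Let $P_j$ be the orthogonal projection onto $U_j$. Since $b_iP_j=P_jb_iP_j$, equation (2) gives
$$\sum_i\|P_jb_i(1-P_j)\|_2^2=\sum_i\bigl(\|P_jb_i\|_2^2-\|b_iP_j\|_2^2\bigr)=y\operatorname{Tr}\bigl(P_j(h^*h-gg^*)\bigr)\le u.$$
Summing over $j$, we get $\|b''\|^2\le\ell u$.

By (3), $\log\det(XY)\ge-m-L(1)$. So there is $c_0>0$, independent of $y$, with
$$|\det b(Z)|=\det(XY)^{D/2}\,|\det a(Z)|\ge c_0.$$
By block triangularity, $\det\bigl((b'+sb'')(Z)\bigr)$ does not depend on $s$. Hence the segment from $b'$ to $b$ lies in the fixed compact set
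$$\{\tilde b:\ \|\tilde b\|^2\le m,\ |\det\tilde b(Z)|\ge c_0\}.$$
The derivatives of the $f_k$ are bounded on this set.

Taking block diagonal parts commutes with sums, products and inverses of block upper triangular matrices. Therefore $f_k(b')=f_k(b)'=(h^{-1}\rho_kh)'=0$. It follows that
$$\|h^{-1}\rho_kh\|=\|f_k(b)-f_k(b')\|\le C\sqrt u.$$

**Conclusion.** Multiplying these bounds gives
$$\|\rho\|\le C\,\|h\|\,\|h^{-1}\|\,u^{(\ell-1)/2}.$$
Now $\|h\|^2=\|Y\|\le u/y$. By (1) and the trivial bound $u\ge u(1)y^2$,
$$\|h^{-1}\|^2=\|Y^{-1}\|\le y+C\|X\|\le C'u/y.$$
Hence $0<\|\rho\|\le C''u^{(\ell+1)/2}/y$. This completes the proof of (6).

### 4.5 Asymptotics

Return to the Hermitian case, and put
$$w(y)=\int_{t\ne0}\frac{d\mu(t)}{y+it},\qquad\operatorname{Re}y>0.$$
The odd moments of $\mu$ vanish, so $\mu$ is symmetric and $w(y)=u(y)/(Ny)$ for $y>0$.

By (F6), $w$ is given near $0$ by a convergent Puiseux series. By (6), its leading term is $(c/N)\,y^{-(\ell-1)/(\ell+1)}$ with $c>0$. This proves the asymptotic formula for $u$.

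The series extends $w$ analytically to small nonzero imaginary $y$. By Stieltjes inversion, $\mu$ has the density $f(x)=\pi^{-1}\operatorname{Re}w(-ix)$ for small $x\ne0$. For $\ell\ge1$, the stated formula follows from
$$\cos\frac{\pi(\ell-1)}{2(\ell+1)}=\sin\frac{\pi}{\ell+1}>0.\qquad∎$$

## 5. Proof of Theorem C

The pencil is Hermitian again. We decrease the spectral parameter geometrically, and at each stage add to it a small multiple of the inverse of the previous solution. This keeps the condition number of the linearized equation at $O(1/\varepsilon)$, independently of $y$.

Combining a proximal outer loop with an accelerated inner solver is a known idea in convex optimization, as in the Catalyst method of Lin, Mairal and Harchaoui. Here analyticity of $G$ reduces each stage to a few linear systems, which we solve by Polyak's heavy-ball method.

### 5.1 Two stability estimates

For positive definite matrices, let
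$$d(V,W)=\min\{s\ge0:\ e^{-s}V\le W\le e^sV\}$$
be Thompson's metric. It is invariant under inversion and congruence. It also satisfies $d(V+V',W+W')\le\max(d(V,W),d(V',W'))$.

Run the iterations of (F4) for $B>0$ and $C>0$ side by side. Since $\eta$ is positive, induction shows that corresponding iterates stay within distance $d(B,C)$. Hence
$$d(G(B),G(C))\le d(B,C).\tag{7}$$

The next estimate does not deteriorate as $y\to0$. Its proof adapts the classical $L^1$-contraction argument of multiplying by a sign.

**Lemma 6.** For $V>0$ and $y>0$, put $R=V^{1/2}(y+\eta(V))V^{1/2}-1$. Then
$$|y\operatorname{Tr}V-N\theta(y)|\le\operatorname{Tr}|R|.$$

*Proof.* Write $G(y)=gg^*$ and $V=gDg^*$, with $D=\operatorname{diag}(D_j)>0$. Put
$$w_j=y(g^*g)_{jj},\qquad P_{jk}=P_{kj}=\sum_i|(g^*a_ig)_{jk}|^2.$$
The equation for $G(y)$ gives $w_j+\sum_kP_{jk}=1$.

The matrix $R'=D^{1/2}g^*(y+\eta(V))gD^{1/2}-1$ is unitarily equivalent to $R$. Its diagonal entries are
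$$R'_{jj}=w_j(D_j-1)+\sum_kP_{jk}(D_jD_k-1).$$
With $e_j=\operatorname{sign}(D_j-1)$, we get
$$\operatorname{Tr}|R|\ge\sum_je_jR'_{jj}=\sum_jw_j|D_j-1|+\tfrac12\sum_{j,k}P_{jk}(e_j+e_k)(D_jD_k-1).$$
Every term of the last sum is nonnegative. Finally, $\sum_jw_j(D_j-1)=y\operatorname{Tr}V-N\theta(y)$. ∎

### 5.2 One stage

**Lemma 7.** Let $0<\sigma,\gamma\le1/2$ and $\lambda'=\log(N/(\sigma\gamma))$. Suppose $V>0$ and a Hermitian matrix $C$ satisfy
$$B:=V^{-1}-\eta(V)\ge\sigma^2V^{-1},\qquad\pm(C-B)\le B/16.$$
With $O(\sigma^{-1}\lambda'^3)$ matrix operations one can compute $V'>0$ such that $B'=V'^{-1}-\eta(V')$ is positive definite and $d(B',C)\le\gamma$.

*Proof.* **The procedure.** The integers $K,T$ are chosen below. Set $W_0=V$. For $k=1,\dots,K$, form
$$F_k=-V(C-B)W_{k-1}-\sum_{j=1}^{k-1}V\eta(W_j)W_{k-j}.$$
Starting from $H_{-1}=H_0=0$, iterate
$$H_{t+1}=F_k-V\eta(H_t)V+(1-\sigma)^2(H_t-H_{t-1}),\tag{8}$$
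and set $W_k=H_T$. Finally, let $V'$ be the Hermitian part of $\sum_{k=0}^KW_k$.

**Normalization.** For the analysis only, multiply $a_i,B,C$ on both sides by $V^{1/2}$, and $V,W_k,F_k,H_t$ on both sides by $V^{-1/2}$. This preserves the hypotheses, the procedure and the conclusion. So we may assume $V=1$.

Then $\sigma^2\le B\le1$ and $\eta(1)=1-B\le1-\sigma^2$. The positive map $\eta$ therefore has norm at most $1-\sigma^2$ with respect to the operator norm. It is self-adjoint for the Hilbert–Schmidt inner product, so its norm with respect to $\|\cdot\|_2$ is its spectral radius. This is also at most $1-\sigma^2$.

**Taylor expansion.** By (F4), $Z(s)=G(B+s(C-B))$ is holomorphic with positive real part for $|s|<16$, and $Z(0)=1$. Write $Z(s)=\sum Z_ks^k$. The $Z_k$ are Hermitian, because $Z(s)$ is Hermitian for real $s$.

Carathéodory's coefficient inequality, applied to $\langle Z(s)\xi,\xi\rangle$ for unit vectors $\xi$, gives
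$$\|Z_k\|\le2\cdot16^{-k}\qquad(k\ge1).\tag{9}$$
Comparing coefficients in $(B+s(C-B)+\eta(Z))Z=1$ gives
$$(\mathrm{id}+\eta)Z_k=-(C-B)Z_{k-1}-\sum_{j=1}^{k-1}\eta(Z_j)Z_{k-j}.\tag{10}$$

Put $\omega=\gamma\sigma^2/10$. By (9), choose $K=O(\lambda')$ with $\sum_{k>K}\|Z_k\|\le\omega/3$. Put
$$\zeta=\frac{\omega}{3K}\Bigl(\frac{\sigma^2}{4K}\Bigr)^K,\qquad\text{so that}\quad\log(1/\zeta)=O(\lambda'^2).$$

**The linear solver.** Let $H_*=(\mathrm{id}+\eta)^{-1}F_k$. On an eigenspace of $\eta$ with eigenvalue $x$, the error $H_t-H_*$ obeys a recurrence with characteristic polynomial
$$z^2-\bigl((1-\sigma)^2-x\bigr)z+(1-\sigma)^2.$$
Since $|(1-\sigma)^2-x|\le(1-\sigma)^2+1-\sigma^2=2(1-\sigma)$, both roots have modulus $1-\sigma$. The fundamental solution is thus bounded by $(t+1)(1-\sigma)^t$. Hence
$$\|H_T-H_*\|_2\le(2T+1)(1-\sigma)^T\sigma^{-2}\|F_k\|_2.$$
Choose $T=O(\sigma^{-1}\lambda'^2)$ so that this is at most $\zeta/2$ whenever $\|F_k\|_2\le4K\sqrt N$.

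We also allow an arbitrary error of Hilbert–Schmidt norm at most $\sigma^2\zeta/2$ in every step of (8). Since $\sum_{t\ge0}(t+1)(1-\sigma)^t=\sigma^{-2}$, we still have $\|H_T-H_*\|_2\le\zeta$.

**Propagation of errors.** Put $\xi_k=\max_{j\le k}\|W_j-Z_j\|_2$, so $\xi_0=0$. Suppose $\xi_{k-1}\le1$. Then $\|W_j\|\le2$ for $j<k$, so $\|F_k\|_2\le4K\sqrt N$. Moreover, $F_k$ differs from the right side of (10) by at most $3K\xi_{k-1}$ in $\|\cdot\|_2$. Therefore
$$\xi_k\le3K\sigma^{-2}\xi_{k-1}+\zeta.$$
By induction, $\xi_k\le(4K/\sigma^2)^k\zeta\le\omega/(3K)$ for $k\le K$. Allowing a further error of norm $\omega/3$ in the final sum, we get $\|V'-Z(1)\|\le\omega$.

By (9), $Z(1)\ge13/15$. So $V'>0$ and $\|V'^{-1}-Z(1)^{-1}\|\le2\omega$. Since $C=Z(1)^{-1}-\eta(Z(1))$, we obtain $\|B'-C\|\le3\omega$.

As $C\ge\frac{15}{16}\sigma^2$, this gives $\pm(B'-C)\le\gamma C/3$. Hence $B'>0$ and $d(B',C)\le\gamma$. The cost is $O(KT+K^2)=O(\sigma^{-1}\lambda'^3)$. ∎

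### 5.3 The algorithm

Choose the parameters as follows.

- $\sigma$ is a power of $2$ with $\varepsilon/800<\sigma^2\le\varepsilon/200$, and $\delta=2\sigma^2$.
- $Q$ is the least integer with $1.01^Qy\ge10\sqrt\kappa$. Thus $1\le Q=O(\Lambda)$.
- $y_j=1.01^{Q-j}y$ and $\gamma=\varepsilon/(100Q)$.

> Start with $V_0=y_0^{-1}\cdot1$. For $j=0,\dots,Q-1$, obtain $V_{j+1}$ by applying the procedure of Lemma 7 to $V_j$ and
> $$C_{j+1}=y_{j+1}+\delta V_j^{-1}.$$
> Output $y\operatorname{Tr}V_Q/N$.

**Every stage is valid.** Put $B_j=V_j^{-1}-\eta(V_j)$ and $C_0=B_0$. We prove by induction that, for $0\le j<Q$,
$$B_j\ge\sigma^2V_j^{-1},\qquad d(B_j,C_j)\le\gamma,\qquad d(C_j,C_{j+1})\le0.02+2j\gamma.\tag{11}$$
For $j=0$, both $B_0$ and $C_1$ lie between $0.99y_0$ and $1.001y_0$, which gives (11).

Assume (11) for $j$. Then $d(B_j,C_{j+1})\le0.05$. Since $e^{0.05}-1<1/16$, Lemma 7 applies and gives $d(B_{j+1},C_{j+1})\le\gamma$.

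By uniqueness in (F4), $V_j=G(B_j)$ and $V_{j+1}=G(B_{j+1})$. So (7) yields
$$d(V_j,V_{j+1})\le d(B_j,B_{j+1})\le0.02+2(j+1)\gamma\le0.04.\tag{12}$$
Consequently,
$$B_{j+1}\ge e^{-\gamma}\delta V_j^{-1}\ge e^{-0.05}\delta V_{j+1}^{-1}\ge\sigma^2V_{j+1}^{-1}.$$
If $j+1<Q$, then also
$$d(C_{j+1},C_{j+2})\le\max\bigl(\log1.01,\ d(V_j,V_{j+1})\bigr)\le0.02+2(j+1)\gamma.$$
This completes the induction.

**The output is accurate.** We have
$$B_Q-y=(B_Q-C_Q)+\delta V_{Q-1}^{-1}.$$
Here $\pm(B_Q-C_Q)\le(e^\gamma-1)B_Q\le2\gamma V_Q^{-1}$. By (12), $V_{Q-1}^{-1}\le2V_Q^{-1}$.

For $V=V_Q$, the residual in Lemma 6 is $R=-V_Q^{1/2}(B_Q-y)V_Q^{1/2}$. Hence $\|R\|\le2\gamma+2\delta\le\varepsilon/25$. By Lemma 6, the output is within $\varepsilon/25$ of $\theta(y)$.

**Cost and precision.** There are $O(\Lambda)$ stages, with $\sigma^{-1}=O(\varepsilon^{-1/2})$ and $\lambda'=O(\lambda)$. This gives the stated number of operations.

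By (12), $\|V_j^{\pm1}\|\le e^{O(\Lambda)}$. So the normalization in Lemma 7 changes norms by a factor of at most $e^{O(\Lambda)}$. By the estimates in that lemma, every matrix that occurs has norm at most $e^{O(\Lambda+\lambda)}$.

Suppose each operation has an absolute error of at most $2^{-p}$ per entry. For the analysis, define $B_j$ and $C_{j+1}$ exactly from the stored Hermitian matrix $V_j$. The rounding errors then become additive errors in (8) and in the final sum. After normalization, their size is at most $2^{-p}e^{O(\Lambda+\lambda)}$. For a suitable $p=O(\Lambda+\lambda^2)$, they are within the allowances made in Lemma 7.

**The rank.** For integer coefficients, take $y=(40\kappa)^{-N}$ and $\varepsilon=1/(5N)$. Since $y^2\le\kappa^{1-r}40^{-r-1}$, Theorem B gives $0\le u(y)\le1/4$. Therefore
$$|N-y\operatorname{Tr}V_Q-r|\le\tfrac14+\tfrac15<\tfrac12.$$
So $r$ is the integer nearest to $N-y\operatorname{Tr}V_Q$. Here $\Lambda=O(N\log2\kappa)$, $\varepsilon^{-1/2}=O(\sqrt N)$ and $\lambda^2=O(\Lambda)$. This proves Theorem C. ∎
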